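\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\bM}{\mathbb M}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title{Denominator vectors of cluster monomials from triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the marked surfaces whose cluster algebras satisfy the denominator conjecture for every initial seed. They are the surfaces of genus zero, and the surfaces of genus one with at most two punctures and boundary components in total. Every other surface has a seed with respect to which some cluster has linearly dependent denominator vectors. On an arbitrary surface, we prove the conjecture for all tagged triangulations whose loops are separating, in particular for those without loops. The proof realizes denominator vectors as values of a piecewise linear map and determines the signs of its Jacobians.
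\end{abstract}
\maketitle

\section{Introduction}

The generators of a cluster algebra \cite{FZ02}, its cluster variables, are grouped into clusters, and a product of variables from one cluster is a cluster monomial. In terms of an initial cluster $(x_1,\dots,x_n)$, a cluster monomial has the form $x=G/(x_1^{d_1}\cdots x_n^{d_n})$ with a polynomial $G$ divisible by no $x_i$. Its \emph{denominator vector} is $d(x)=(d_1,\dots,d_n)$. Fomin and Zelevinsky proposed the following denominator conjecture.

\begin{conjecture}[{\cite[Conjecture 4.17]{FZ03}}]\label{conj}
The map $d$ is injective on cluster monomials.
\end{conjecture}

It holds in rank two \cite{SZ04}, for acyclic initial seeds \cite{RS20}, and in finite type \cite{FG22,FG24b}. Fei \cite{F} disproved it for a quiver of infinite mutation type. Yurikusa \cite{Y} asked for which cluster algebras it holds. We study this question for the cluster algebra $\cA(Q_T)$ of a tagged triangulation $T$ of a marked surface $\cS$ \cite{FST08,FT18}. The closest earlier results are the following.
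\begin{itemize}
\item Fu and Geng \cite{FG24a} proved the conjecture when $T$ has no loops and every puncture is joined to the boundary by a pair of conjugate arcs.
\item Yurikusa \cite[Theorems 1.2--1.6]{Y} determined when compatible tagged arcs are recovered from their Qiu--Zhou intersection numbers, which give $f$-vectors. He deduced the conjecture when $T$ has no loops and no arcs between punctures \cite[Theorem 1.7]{Y}.
\end{itemize}
In both cases, denominator vectors of non-initial variables equal $f$-vectors. We work with denominator vectors directly.

Section \ref{sec:surf} reduces the problem to signs of determinants and constructs the counterexamples. Sections \ref{sec:lin} and \ref{sec:torus} compute the signs, and Section \ref{sec:cluster} returns to cluster algebras.

\medskip\noindent{\bf Notations}. We put $t^{\pm}=\max(\pm t,0)$. A \emph{hole} of $\cS$ is a puncture or a boundary component. A loop is \emph{separating} if cutting along it disconnects $\cS$.

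\subsection{Results on triangulated surfaces}
Let $\bM_\cS$ be the set of finite multi-sets of pairwise compatible tagged arcs. Using the intersection pairing of \cite{FST08} (Definition \ref{def:int}), put
\[
d_T(U)=\Bigl(\sum_{u\in U}(t|u)\Bigr)_{t\in T}\qquad(U\in\bM_\cS).
\]
We call $T$ \emph{faithful} if $d_T$ is injective on $\bM_\cS$.

\begin{thm}\label{thm:sep}
A tagged triangulation all of whose loops are separating is faithful.
\end{thm}

\begin{thm}\label{thm:torus}
If $\cS$ has genus one and at most two holes, then all its tagged triangulations are faithful.
\end{thm}

\begin{thm}\label{thm:fail}
Suppose that $\cS$ has genus at least two, or genus one and at least three holes. Then there are tagged triangulations $T$ and $T'$ such that the vectors $d_T(\beta)$, $\beta\in T'$, are linearly dependent. If $\cS$ is closed with one puncture, all their tags can be taken plain.
\end{thm}

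For an individual triangulation of a surface as in Theorem \ref{thm:fail}, Proposition \ref{prop:crit} characterizes faithfulness by finitely many determinants. We do not give a combinatorial description of this condition.

\subsection{Results on cluster algebra theory}

\begin{thm}\label{thm:main}
For a marked surface $\cS$, the following are equivalent:
\begin{itemize}
\item[(1)] Conjecture \ref{conj} holds for $\cA(Q_T)$ for every tagged triangulation $T$ of $\cS$.
\item[(2)] For every $T$, each cluster of $\cA(Q_T)$ has linearly independent denominator vectors.
\item[(3)] $\cS$ has genus zero, or it has genus one and at most two holes.
\end{itemize}
Moreover, for any $\cS$, Conjecture \ref{conj} holds for $\cA(Q_T)$ if all loops of $T$ are separating.
\end{thm}

Thus the conjecture holds for all seeds of affine types $\widetilde A$ and $\widetilde D$, and it fails in finite mutation type.

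\begin{remark}
The October 2024 version of \cite[Theorem 1.7]{Y} also asserts the conjecture for all closed surfaces with one puncture. That part is deduced from the equality of denominator vectors and $f$-vectors, which for these surfaces holds only in genus one \cite[Theorem 1.3]{Y24}. By Theorem \ref{thm:main}, the assertion fails in every genus $g\ge2$. The results of \cite{Y} on $f$-vectors are not affected.
\end{remark}

\section{Triangulated surfaces}\label{sec:surf}

We follow the conventions of \cite{FST08}; in particular, $\cS$ is not a sphere with at most three punctures. Two tagged arcs are \emph{conjugate} if they differ in exactly one tag. A \emph{punctured loop} is a loop bounding a once-punctured monogon.

\subsection{Intersection numbers}

\begin{defn}[{\cite[Definition 8.4]{FST08}}]\label{def:int}
For tagged arcs $\alpha,\beta$ in minimal position, $(\alpha|\beta)$ is the sum of the following:
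\begin{itemize}
\item the number of their crossings;
\item if $\alpha$ is a loop at $p$, minus the number of segments of $\beta$ between consecutive crossings which, together with two segments of $\alpha$ issuing from $p$, bound an unpunctured contractible triangle;
\item $-1$ if the underlying curves coincide;
\item the number of ends of $\beta$ at an endpoint of $\alpha$ whose tag differs from that of $\alpha$ there.
\end{itemize}
\end{defn}

Changing all tags at a puncture preserves the pairing. So we assume that $T$ is plain, except for one end in each conjugate pair $\{\gamma,\gamma'\}$. We replace the notched arc $\gamma'$ by the punctured loop $\ell$ around $\gamma$ and call the puncture inside \emph{enclosed}. The resulting ideal triangulation is also denoted by $T$, and $\ell$ indexes the coordinate of $\gamma'$.

A \emph{multicurve} is a multi-set of pairwise non-crossing plain arcs, punctured loops, and simple closed curves not bounding a disc with at most one puncture. For a multicurve $L$ and $\alpha\in T$, let $a_\alpha(L)$ be the number of crossings of $L$ with $\alpha$ minus the multiplicity of $\alpha$ in $L$. Boundary segments have coordinate $0$.

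Let $a\in\bR^T$. For a corner $k$ of a triangle, with adjacent sides $b,c$ and opposite side $e$, and for a puncture $p$, put
\[
h_k=\min\Bigl(a_b^+,\,a_c^+,\,\frac{a_b^++a_c^+-a_e^+}2\Bigr)^+,\qquad
v_k=(a_e^+-a_b^+-a_c^+)^+,\qquad
n_p=\sum_{k\text{ at }p}v_k+\sum_{\text{ends of }\alpha\text{ at }p}a_\alpha^-.
\]
For $a=a(L)$, these count the segments of $L$ cutting off $k$, the segments ending in $k$, and the ends of $L$ at $p$ (compare \cite{FG24a,Y}). We call $h_k$ the \emph{height} of $k$, and call $k$ \emph{zero} if $h_k=0$. Let $K\subset\bR^T$ be the set where every puncture has a zero corner. Gluing segments shows, as usual for normal coordinates, that $L\mapsto a(L)$ is an injection into $K$ whose image contains $K\cap2\bZ^T$.

The corners at a marked point are cyclically ordered, where we jump over the boundary if necessary. A loop $\alpha\in T$ divides the corners at its base point into two \emph{sectors}. Let $w_\alpha$ be the sum of the minimal heights of the two sectors. On $K$, at most one summand is nonzero.

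For a non-loop $e\in T$, put $w_e=\sum_q w_{e,q}$, where $q$ runs over the punctures that are endpoints of $e$, and $w_{e,q}$ is defined as follows. If $q$ is enclosed by $\ell$, then $w_{e,q}=a_\ell^-$. Otherwise, $w_{e,q}$ is the minimum of $v_k$ over the two corners adjacent to the other end of $e$, and of $h_k$ over the corners at $q$ not adjacent to $e$.

Following the strands nearest to a marked point, we see that $w_\alpha(a(L))$ counts the triangles in Definition \ref{def:int}, and $w_{e,q}(a(L))$ is the multiplicity in $L$ of the punctured loop enclosing $e$ and $q$.

Let $N_p\in\bR^T$ be the sum of the basis vectors $\mathbf e_\alpha$ over the arcs $\alpha$ at $p$, each loop counted once. For an enclosed puncture, put instead $N_p=\mathbf e_\gamma-\mathbf e_\ell$. For a set $P$ of punctures, define a continuous piecewise linear map
\[
F_P:K\to\bR^T,\qquad F_P(a)=a-w(a)+\sum_{p\in P}n_p(a)N_p .
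\]
By the above interpretations, $F_P(a(L))$ is additive over the components of $L$.

Given $U\in\bM_\cS$, replace a maximal set of disjoint conjugate pairs by punctured loops, as in \cite{Y}. The tags at each puncture then agree. This identifies $U$ with a pair $(L,P)$, where $L$ is a multicurve without closed curves and $P$ is the set of its notched endpoints.

\begin{lem}\label{lem:F}
We have $d_T(U)=F_P(a(L))$. Adding an enclosed puncture to $P$ interchanges the coordinates $\gamma$ and $\ell$ of $F_P$.
\end{lem}

\begin{proof}
Let $r$ be enclosed. If $a_\gamma>0$, then $a_\ell\ge2a_\gamma$, $w_\ell=a_\gamma$ and $w_\gamma=0$. If $a_\gamma\le0$, then $w_\gamma=a_\ell^-+w_\ell$. In both cases $(a_\ell-w_\ell)-(a_\gamma-w_\gamma)=n_r$, which gives the second claim. Since $(\gamma'|\beta)-(\gamma|\beta)$ is the number of plain ends minus the number of notched ends of $\beta$ at $r$, it remains to check the coordinates of the plain tagged arcs $\alpha\in T$.

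For a component of $L$ that is a tagged arc, this is Definition \ref{def:int}. Let $\lambda$ be the punctured loop enclosing an arc $\beta$ and a puncture $q$. The pair $(a_\alpha(\lambda)-2a_\alpha(\beta),\,w_\alpha(\lambda)-2w_\alpha(\beta))$ is $(2,1)$ if $\alpha=\beta$ or $\alpha$ is a loop at $q$. It is $(1,0)$ for the other arcs at $q$, and $(0,0)$ otherwise. The difference of the two entries accounts for the single notched end of the conjugate pair at $q$.
\end{proof}

\subsection{A criterion for faithfulness}
Cut $\bR^T$ by finitely many rational hyperplanes so that, on each resulting cone, all the functions $a_\alpha,h_k,v_k$ and $0$ are linear and their order is constant. The full-dimensional closed cones contained in $K$ are called \emph{chambers}. They cover $K$, because $a-\varepsilon(1,\dots,1)$ is interior to $K$ for $a\in K$ and $\varepsilon>0$.

The next lemma uses the Dehn twist argument of \cite{Y20}.

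\begin{lem}\label{lem:dense}
For an ideal triangulation $T'$, the vectors $a(\beta)$, $\beta\in T'$, form a basis of $\bR^T$. The cones spanned by these bases have dense union in $K$.
\end{lem}

\begin{proof}
The first claim holds since $a$ is additive and injective. Let a multicurve $L$ consist of a multi-set $L_0$ of arcs and of closed curves $c_i$ with multiplicities $m_i$. Choose an ideal triangulation $T'$ containing the arcs of $L_0$, and let $r_i>0$ be the number of its crossings with $c_i$. Put $r=\prod r_i$, and let $\tau$ be the product of the $(rm_i/r_i)$-th powers of the Dehn twists along the $c_i$. Then $\tau^mT'$ contains the arcs of $L_0$, and
\[
a(\tau^mT')+mr\,a(L_0)=mr\,a(L)+O(1)\qquad(m\to\infty).
\]
The rays through the points $a(L)$ are dense in $K$.
\end{proof}

\begin{prop}\label{prop:crit}
The triangulation $T$ is faithful if and only if
\begin{equation}\label{eq:sign}
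(-1)^{|P|}\det(F_P|_C)>0\quad\text{for all chambers $C$ and all sets $P$ of punctures.}
\end{equation}
\end{prop}

\begin{proof}
This is a degree argument. If some determinant vanishes, then $T$ is not faithful by Lemmas \ref{lem:F} and \ref{lem:dense}. Assume that none vanishes. For generic $y$, count the pairs $(C,P)$ with $y\in F_P(C)$, each with the sign in \eqref{eq:sign}.

Consider a facet of a chamber $C$. If it lies in a second chamber $C'$, match $(C,P)$ with $(C',P)$. Otherwise it lies in the closure of the set where all heights at some puncture $p$ are positive, so $n_p$ vanishes on it. Fix such a $p$, and match $(C,P)$ with $(C,P\cup\{p\})$ for $p\notin P$. Matched maps agree on the facet, so the count does not change across its image. Hence the count is constant.

Take a generic rational $y$ with negative coordinates. After scaling, any preimage is a multicurve. Closed curves contribute non-negative vectors, and $(t|u)\ge0$ for $u\ne t$. So the preimage contains every tagged arc of $T$ and is determined by $y$. Thus the count is $1$.

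If some sign is negative, two of the cones $F_P(C)$ share an open set. Applying Lemma \ref{lem:dense} to both and scaling a rational point, we see that $T$ is not faithful.

Suppose that \eqref{eq:sign} holds, and let $U=(L,P_0)\in\bM_\cS$. Consider only the pairs $(C,P)$ such that $a(L)\in C$ and $P$ agrees with $P_0$ on the endpoints of $L$. They are matched among themselves along the facets containing $a(L)$, so their images cover a neighbourhood of $d_T(U)$. If $V\ne U$ and $d_T(V)=d_T(U)$, then the pairs for $V$ differ from those for $U$, because each $F_P|_C$ is injective. The count would be at least $2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fail}}
Take seven loops at a point $p$ whose ends have the following cyclic order. The numbers will be the heights of the corners between them.
\begin{equation}\label{eq:word}
\alpha'\ {\scriptstyle2}\ \gamma'\ {\scriptstyle3}\ \gamma'\ {\scriptstyle4}\ \beta'\ {\scriptstyle3}\ \delta\ {\scriptstyle3}\ \beta\ {\scriptstyle\mathbf1}\ \alpha\ {\scriptstyle2}\ \beta'\ {\scriptstyle\mathbf1}\ \alpha'\ {\scriptstyle3}\ \delta\ {\scriptstyle3}\ \alpha\ {\scriptstyle4}\ \gamma\ {\scriptstyle3}\ \gamma\ {\scriptstyle2}\ \beta\ {\scriptstyle0}.
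\end{equation}
The faces of this ribbon graph are the triangles $\alpha\beta\gamma$, $\alpha'\beta'\gamma'$, $\alpha\beta'\delta$, $\alpha'\beta\delta$ and two monogons bounded by $\gamma$ and $\gamma'$. They form a torus. Put
\[
a_\alpha=a_{\beta'}=5,\qquad a_{\alpha'}=a_\beta=3,\qquad a_\gamma=a_{\gamma'}=a_\delta=6.
\]
If $\cS$ has genus one, put one hole in each monogon, and let three strands run around $p$ inside each. If $\cS$ has genus at least two, replace the two monogons by one annulus, triangulated by loops $\varepsilon_1,\varepsilon_2$ with $a_{\varepsilon_1}=a_{\varepsilon_2}=7$. Each monogon corner is then divided into corners of heights $3,4,3$. In both cases we obtain a multicurve $L$.

Insert the remaining handles and holes in a disc which is disjoint from $L$ and touches $p$ in the corner of height $0$. This includes the boundary component of $p$ if $p$ is not to be a puncture. We obtain $\cS$, and we complete the loops to an ideal triangulation $T$. Subdividing a corner of \eqref{eq:word} does not change its minimal height.

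Let $E_0$ consist of $\alpha,\beta,\alpha',\beta'$ and, if present, $\varepsilon_1,\varepsilon_2$. Let $E$ consist of $E_0$, $\gamma,\gamma'$ and the arcs inside the monogons. For $t\in E_0$, near $a(L)$ in $K$, the function $w_t$ is one of the two bold heights
\[
\tfrac12(a_\alpha+a_\beta-a_\gamma),\qquad\tfrac12(a_{\alpha'}+a_{\beta'}-a_{\gamma'}),
\]
or their minimum. In genus one, $w_t$ for $t\in E\setminus E_0$ depends only on the coordinates in $E\setminus E_0$. In higher genus, $w_t=\frac12(a_t-|a_{\varepsilon_1}-a_{\varepsilon_2}|)$ for $t=\gamma,\gamma'$.

So the functions $a_t-w_t$, $t\in E$, depend only on the coordinates in $E$, and they do not change when all coordinates in $E_0$ increase by the same amount. Hence $F_\emptyset$ is singular on every chamber containing $a(L)$. By Lemma \ref{lem:dense} and additivity, it is singular on the cone of some ideal triangulation. By Lemma \ref{lem:F}, the corresponding tagged triangulation $T'$ is as required.\qed

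\section{Linearizations}\label{sec:lin}

Fix an interior point $a$ of a chamber $C$, and a set $P$ of punctures.

\subsection{The linear system}
An arc is \emph{positive} or \emph{negative} according to the sign of its coordinate; boundary segments count as negative. A corner $k$ is \emph{terminal} if $v_k>0$. Thus a corner is zero exactly when it is terminal or adjacent to a negative side. A triangle is \emph{regular} if it has no zero corner. A non-regular triangle has exactly one terminal corner, unless all its sides are negative.

A loop is \emph{free} if both its sectors contain zero corners. Otherwise it is \emph{wrapped}, and its \emph{inner} side is that of the sector without zero corners. A puncture $q$ is \emph{mixed} if $w_{e,q}>0$ for some $e$. Then $e$ is negative; we call it a \emph{mixed edge}, and call its other endpoint its \emph{base}.

\begin{lem}\label{lem:reduce}
In proving \eqref{eq:sign}, we may assume that $P$ contains no enclosed or mixed punctures.
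\end{lem}

\begin{proof}
For enclosed punctures, use Lemma \ref{lem:F}. Let $q\notin P$ be mixed, let $\lambda$ be the punctured loop enclosing $e$ and $q$, and put $\xi=a(\lambda)-2a(e)$. Multicurves in the interior of $C$ contain both $\lambda$ and $e$. So, by additivity, the linear maps $F_P|_C$ and $n_q|_C$ send $\xi$ to $N_q$ and $-2$. Hence adding $q$ to $P$ multiplies the determinant by $1-2=-1$.
\end{proof}

We assume this from now on. Dots denote differentials at $a$. Introduce unknowns $x_p$ for $p\in P$ and $y_\alpha$ for $w_\alpha>0$, with $x_p=0$ and $y_\alpha=0$ otherwise, and put $\dot a=\sum y_\alpha\mathbf e_\alpha-\sum x_pN_p$. By the identity $\det(I-AB)=\det(I-BA)$, the left side of \eqref{eq:sign} is the determinant of the forms $y_\alpha-\dot w_\alpha$ and $\dot n_p-x_p$.

For a mixed edge $e$, the unknown $y_e$ occurs in no $\dot w$, so we substitute $y_e=\dot w_e$. Put $z_\alpha=y_\alpha+x_p$ for a loop $\alpha$ at $p$, and $z=0$ for all other sides. A free loop at $p$ has $z_\alpha=x_p$. For a corner $k$ at $p$, put $\zeta_k=\dot h_k+x_p$. We must show that the system
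\begin{equation}\label{eq:sys}
z_\alpha-\zeta_{k(\alpha)}=0\quad(\alpha\text{ wrapped}),\qquad\dot n_p-x_p=0\quad(p\in P)
\end{equation}
is \emph{positive}, that is, has positive determinant. Here $k(\alpha)$ is a lowest corner of the inner sector of $\alpha$.

For a side $e$ with endpoints $p,q$, put $u_e=x_p+x_q-z_e$. It equals $-\dot a_e$ unless $e$ is mixed. Then $\dot n_p$ is the sum of the following terms:
\begin{itemize}
\item for each terminal corner $k$ at $p$, the term $\dot v_k$, which is the sum of $u$ over the positive sides adjacent to $k$ minus $u$ of the opposite side;
\item for each corner at $p$ and each adjacent negative side $e$, the term $u_e/2$;
\item for each mixed edge $e$ with base $p$, the term $-y_e$.
\end{itemize}
The first two kinds of terms form the \emph{contribution} of a triangle.

Let $k$ be a nonzero corner of a non-regular triangle. Then $h_k=a_f$, where $f$ joins $k$ to the terminal corner. If the neighbour of $k$ across $f$ is not lower than $k$, then it also has height $a_f$. In that case both corners at the other end of $f$ are terminal, so $f$ is free if it is a loop. This applies to $k=k(\alpha)$, since $f\neq\alpha$. It also applies to a corner realizing $w_{e,q}>0$ when neither of the two values $v$ does. So for these corners, and for zero corners, we have
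\begin{equation}\label{eq:zeta}
\zeta_k=\begin{cases}
x_p&\text{if $k$ is a zero corner at $p$},\\
\frac12(z_b+z_c-z_e)&\text{in a regular triangle with sides $b,c,e$, where $e$ is opposite to $k$},\\
0&\text{if $h_k=a_f$ and $f$ is a loop},\\
-x_r&\text{if $h_k=a_f$ and $f$ ends at another point $r$, between two terminal corners}.
\end{cases}
\end{equation}

We use two elementary facts. First, by Schur complements, we may eliminate unknowns using a positive subsystem. We may also adjoin some $\zeta_k$ as unknowns, with \eqref{eq:zeta} as their equations.

Second, suppose that each equation expresses one unknown as a linear combination of unknowns and given inputs. Call the sum of the absolute values of its coefficients its \emph{norm}. If all norms are at most $1$, and every cycle of dependencies meets an equation of norm less than $1$, then the matrix has spectral radius less than $1$, so the system is positive. Its solution is bounded in absolute value by the inputs. If all coefficients are non-negative, its values lie in the convex hull of $0$ and the inputs. We call this the \emph{maximum principle}.

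\subsection{Regions and blocks}
The separating loops cut $\cS$ into \emph{regions}. These are the vertices of a tree whose edges are the separating loops. For $p\in P$, the regions with zero corners at $p$ span a subtree, whose edges are the free separating loops at $p$. Replace these edges by a new vertex $p$, joined to each region of the subtree. We still have a tree.

Draw an arrow across each wrapped separating loop towards its inner side. Draw $R\to p$ for each region $R$ joined to $p$, and also $p\to R$ if $R$ has a zero corner at $p$. Attach $x_p$ to the vertex $p$, and $z_\alpha$ to the region adjacent to $\alpha$ on its inner side.

An equation involves only unknowns that can be reached from its own along arrows. Indeed, a contribution or a value \eqref{eq:zeta} involves only the values $z$ of the sides of one triangle and the values $x$ at its zero corners. Moreover, a corner realizing some $w>0$ is reached by crossing wrapped loops inwards.

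So \eqref{eq:sys} is block triangular, and its \emph{blocks} are the connected components formed by the two-way arrows. When studying a block, we set the unknowns of the other blocks equal to zero.

\subsection{Proof of Theorem \ref{thm:sep}}
Let $R$ be a region of a given block, with no loop in its interior. Call $p$ \emph{live} if $p\in P$ and $p$ has a zero corner in $R$. Call $p$ a \emph{rim vertex} if $R$ is adjacent to the inner side of a wrapped loop $\alpha$ at $p$. This $\alpha$ is unique, and $p$ has no zero corner in $R$.

Within $R$, we write $x_p$ for $z_\alpha$ if $p$ is a rim vertex, and put $x_p=0$ if $p$ is neither live nor rim. This does not affect the formulas above. The loops $\alpha$ just mentioned, and the free loops at live vertices, are called \emph{active}. Thus an active loop at $p$ has $z=x_p$, and all other sides have $z=0$.

By \eqref{eq:zeta}, the equation of a rim vertex is a positive multiple of $x_p+\theta x_r$, where $\theta\in\{0,\frac12,1\}$. Here $\theta=\frac12$ comes from a regular corner opposite to an active loop at $r$, and $\theta=1$ comes from the last line of \eqref{eq:zeta}. Let $\nu_p^R$ be the part of $\dot n_p$ coming from $R$, and let $j_p$ be the number of active loops at $p$. Put
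\[
Q_R=\sum_{p\text{ live}}x_p\Bigl(\nu_p^R-\bigl(1-\tfrac{j_p}2\bigr)x_p\Bigr)+\sum_{p\text{ rim}}x_p(x_p+\theta x_r).
\]

\begin{lem}\label{lem:Q}
We have $Q_R\ge0$. If $Q_R=0$, then $x_p=0$ for all live $p$ with $j_p=1$. If, in addition, $x_p=0$ for all live $p$ with $j_p\ge2$, then all $x_p$ vanish in $R$.
\end{lem}

\begin{proof}
Suppose first that $R$ is a triangle with three loops at $p$, or a self-folded triangle with its loop at $p$. If $p$ is rim, then $Q_R=x_p^2$. If $p$ is live, then $x_p\nu_p^R\ge(2-j_p)^+x_p^2$. The claims follow. In any other region, each triangle has at most one loop, and each non-loop arc lies in two different triangles.

\emph{Step 1: a decomposition of $Q_R$.}
For each triangle, multiply its contributions by the respective $x_p$, and add $x_p^2/2$ if it has an active loop at $p$. The results are listed below. In types O there is no active loop, and the vertices $p,q,r$ need not be distinct. In types L there is an active loop at $p$, the third vertex is $q$, and $s=x_p+x_q$; the loop may be positive or negative unless specified.
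\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
&\text{negative sides}&\text{terminal at}&\text{form}\\\hline
\mathrm{O0}&\text{none}&p&2x_p^2\\
\mathrm{O1}&pq&p&\frac32x_p^2+\frac12x_q^2\\
\mathrm{O2}&pq,\ pr&p&x_p^2+\frac12x_q^2+\frac12x_r^2\\
\mathrm{O3}&\text{all}&-&\frac12(x_p^2+x_q^2+x_r^2)+\frac12(x_p+x_q+x_r)^2\\\hline
\mathrm{L0}&\text{none}&-&\frac12x_p^2\\
\mathrm{L1}&\text{none}&q&\frac32x_q^2+\frac12s^2\\
\mathrm{L2}&\text{no non-loop}&p&\frac32x_p^2\\
\mathrm{L3}&\text{one non-loop}&q&\frac12x_p^2+x_q^2+\frac12s^2\\
\mathrm{L4}&\text{one non-loop}&p&x_p^2+\frac12x_q^2\\
\mathrm{L5}&\text{two non-loops}&q&\frac34x_p^2+\frac23x_q^2+\frac1{12}(3x_p+2x_q)^2\\
\mathrm{L6}&\text{all}&-&\frac12x_p^2+\frac12x_q^2+\frac12(2x_p+x_q)^2
\end{array}
\]
A regular triangle without an active loop gives $0$. Set the squares of sums aside, and call the remaining coefficient of $x_p^2$ the \emph{weight} given to $p$.

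What remains of the term of a rim vertex is $\frac12(x_p+\theta x_r)^2-\frac12\theta^2x_r^2$.

Next let $e$ be a mixed edge from its base $p$ to $q$. If $w_e$ is realized only by heights, then $y_e=-\theta x_r$ with $\theta$ as above. Otherwise $y_e=\dot v_k$ in a triangle at $e$. Then $y_e=x_p$ in type O1, $y_e=-x_r$ in type O2, and $y_e\in\{0,-x_p\}$ in type L4. When $y_e=-\theta x_r$, we write
\[
-x_py_e=\tfrac12(x_p+\theta x_r)^2-\tfrac12x_p^2-\tfrac12\theta^2x_r^2.
\]
So $Q_R$ is at least the sum of the squares set aside and $\sum\omega_px_p^2$, where $\omega_p$ is the total weight of $p$ minus the following charges.
\begin{itemize}
\item[(a)] A charge $\frac18$ on a triangle of type L0, at most once per triangle.
\item[(b)] A charge $\frac12$ for each \emph{link} at $p$. A link is the base end of a mixed edge, or an end of $f$ as in the last line of \eqref{eq:zeta} used by a rim or mixed vertex. It lies between two terminal corners, which are not of type L3 or L5.
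\item[(c)] A further charge $\frac12$ on the terminal corner of a triangle of type O1 realizing $w_e$.
\item[(d)] A charge $\frac12$ on the corner at $r$ of a triangle $pqr$ of type O2 realizing $w_e$.
\end{itemize}

In case (d), $w_e=a_f$ for the side $f=qr$. If $q$ has degree at least three, the next corner at $q$ has height $a_f$, so $r$ has a terminal corner of weight at least $\frac32$. If $q$ has degree two, both triangles at $q$ have type O2. They form a digon with negative sides, which gives $r$ the net weight $\frac12$. We call such a digon a \emph{cell}, and every other triangle a cell by itself.

\emph{Step 2: $\omega_p\ge1$ for live $p$.}
Suppose that $p$ has a link. Take a maximal chain of $E\ge2$ terminal corners joined by links. Each has weight at least $1$ after (c). If the chain does not close up, then $\omega_p\ge E-\frac{E-1}2>1$. If it closes up, then $\omega_p\ge E/2$. Equality $\omega_p=1$ then requires that $p$ has degree two and both its edges are mixed; we call such a $p$ \emph{special}.

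Suppose that $p$ has no link. If some triangle gives it weight at least $\frac32$, then $\omega_p>1$. Otherwise $p$ lies on a negative non-loop arc of $R$, and the two cells at such an arc each give it at least $\frac12$. So $\omega_p\ge1$, which proves $Q_R\ge0$. We have also shown the following.
\begin{itemize}
\item[$(*)$] If $\omega_p=1$ and $p$ is not special, then $p$ has no terminal corner in $R$. Exactly two cells give it weight, each $\frac12$, and both contain all negative non-loop arcs of $R$ at $p$.
\end{itemize}

\emph{Step 3: equality.}
Let $Q_R=0$. Then all the squares vanish, and $x_p=0$ for live $p$ with $\omega_p>1$.

Let $p$ be live with $j_p=1$ and $\omega_p=1$. By $(*)$, the triangle on its active loop has type L1, L3 or L6. In the first two cases $x_q=0$ by $(*)$, so $x_p=0$. In type L6, suppose that $x_p\ne0$. Then $x_q=-2x_p\neq 0$, so $(*)$ applies to $q$ as well. The second cell must be a triangle of type L6 with its loop at $q$. So $x_p=-2x_q$, a contradiction.

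Now assume that $x_p=0$ for all live $p$ with $j_p\ge1$. Let $p$ be live and not special, with $j_p=0$ and $\omega_p=1$. All zero corners at $p$ lie in $R$. As $p$ is not mixed, it has two negative arcs, so each of its two cells is a digon or has type L6 or O3.
\begin{itemize}
\item For a digon, the square of its mixed edge gives $x_p=-x_b$, where the base $b$ has $x_b=0$ by $(*)$.
\item For type L6, the square gives $x_p=0$.
\item If both cells have type O3, their third sides differ, because $\cS$ is not a sphere with three punctures. Each other vertex then lies on three negative non-loop sides, or on an inactive negative loop. So its $x$ vanishes, and the square gives $x_p=0$.
\end{itemize}
Finally, a special or rim vertex $p$ satisfies $x_p+\theta x_r=0$. If $\theta=\frac12$, then $x_r=0$, since the triangle of type L0 retains weight $\frac38$. If $\theta=1$, then $r$ is neither rim nor special, so again $x_r=0$.
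\end{proof}

\begin{prop}\label{prop:block}
A block whose regions contain no nonseparating loop is positive.
\end{prop}

\begin{proof}
Let $Q$ be the sum of the equations of the block, normalized as above, each multiplied by its unknown. For $p\in P$ in the block, consider the subtree spanned by the regions in which $p$ is live. The sum of $1-\frac12\deg$ over its vertices is $1$, and the regions in which $p$ is not live have degree at least two. Hence $Q\ge\sum_RQ_R\ge0$.

Let $Q=0$. If the subtree of $p$ has an edge, then $x_p=0$ by Lemma \ref{lem:Q} applied to a leaf. By the same lemma, all unknowns vanish. So $Q$ is positive definite, and the determinant is positive.
\end{proof}

Punctured loops are separating, so Theorem \ref{thm:sep} follows from Propositions \ref{prop:crit} and \ref{prop:block}.\qed

\section{Surfaces of genus one}\label{sec:torus}

Let $\cS$ have genus one and at most two holes. We prove that \eqref{eq:sys} is positive. On the once-punctured torus, all loops are free and $\dot n_p$ is $2x_p$ or $6x_p$. So we exclude this surface.

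\subsection{Faces and basic triangles}
Two loops at $p$ \emph{interleave} if their ends alternate. A triangle of three loops is \emph{basic} if its sides interleave pairwise. In any other such triangle no sides interleave. By homology, if it has a nonseparating side, then it has two parallel nonseparating sides and one separating side. We call it \emph{pinched}.

If two loops interleave at $p$, then all nonseparating loops are based at $p$ and form two or three parallel classes. They cut $\cS$ into \emph{faces}: digons, and either one quadrilateral or two triangular faces. Each face is a basic triangle or contains a hole, where $p$ itself does not count if it is a puncture. An \emph{angle} of a face is regarded as a set of consecutive corners of $T$, and is \emph{zero} if it contains a zero corner. For a set $O$ of corners, its height and $\zeta_O$ refer to its lowest corner.

Choose a zero \emph{base corner} at each marked point, adjacent to the boundary at boundary points. The other corners are then linearly ordered. The sector of a loop $\alpha$ not containing the base corner is its \emph{interval} $I$, and $z_\alpha=\zeta_I$. A corner is \emph{used} if it is the lowest of some interval.

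Corners of equal height at a marked point have equal $\zeta$, and a corner of a regular triangle has the height of no other corner. The two heights at a side $\alpha$ of a triangle have sum at most $a_\alpha^+$, with equality in a regular triangle. Hence the two corners of a regular triangle at $\alpha$ cannot both be lower than their neighbours across $\alpha$.

\begin{lem}\label{lem:basic}
Let $k_1,k_2,k_3$ be the corners, in order, of a regular basic triangle. Let $\mu$ and $\nu$ be the lowest corners strictly between $k_1,k_2$ and between $k_2,k_3$. Up to reversing the order, $k_3$ is not used. The equations of the three corners form a positive subsystem, whose solution involves only used corners and has the following form.
\begin{itemize}
\item[(1)] Either $\zeta_{k_2}=0$, or $k_2$ is higher than $\mu$ and $\nu$, and $\zeta_{k_2}$ is half of $\zeta$ at the higher of the two.
\item[(2)] Either $\zeta_{k_1}=0$, or $\mu$ is lower than $k_2$ and one of the following holds:
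\begin{itemize}
\item[$\bullet$] $\mu$ is lower than $k_1$, and $\zeta_{k_1}=\zeta_\mu/2$;
\item[$\bullet$] $\mu$ is lower than $\nu$, and $\zeta_{k_1}=\zeta_\mu-\theta\zeta_\nu$ with $0\le\theta\le1$. Here $\theta=0$ unless $\nu$ is lower than $k_2$, and $\theta\le\frac12$ if $\mu$ is lower than $k_1$.
\end{itemize}
\end{itemize}
\end{lem}

In the last case, we call $k_1$ \emph{critical} if it is used.

\begin{proof}
The sides $\alpha,\beta,\gamma$ have intervals $[k_1,k_2]$, $[k_2,k_3]$ and $(k_1,k_3)$. We may assume that $k_3$ is higher than its neighbour across $\gamma$, so it is not used. Writing $\zeta_i=\zeta_{k_i}$, the equations say
\[
\zeta_1+\zeta_2=z_\alpha,\qquad\zeta_2+\zeta_3=z_\beta,\qquad\zeta_1+\zeta_3=z_\gamma.
\]
If the lowest corner of $(k_1,k_3)$ is $k_2$ or $\nu$, then $z_\gamma=z_\beta$ and $\zeta_1=\zeta_2=z_\alpha/2$. This vanishes unless $\mu$ is the lowest corner of $[k_1,k_2]$.

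Otherwise $z_\gamma=\zeta_\mu$. If $\mu$ is lower than $k_1$, then $\zeta_2=\zeta_3\in\{0,\zeta_\nu/2\}$. If not, then $\zeta_2=0$ and $\zeta_3\in\{0,\zeta_\nu\}$. In each case the determinant is $1$ or $\frac12$.
\end{proof}

If two basic triangles share two sides, the cyclic order at $p$ is
\[
O,\ 1,\ 2,\ 3,\ O',\ 5,\ 6,\ 7,
\]
where the triangles have corners $\{1,3,6\}$ and $\{2,5,7\}$, and $O,O'$ are sets of corners. The unshared sides $\alpha,\beta$ have sectors $X=[1,3]$ and $Y=[5,7]$. The shared sides $\varepsilon,\varphi$ have sectors $[2,5]$ and $[3,6]$.

A non-regular triangle of three loops at $p$ contributes $3x_p$ if all its sides are negative. Otherwise it contributes $2x_p-z-z'+z''$, where $z''$ belongs to the side opposite to the terminal corner.

\begin{lem}\label{lem:ann}
The equations of these six corners form a positive subsystem. Up to symmetry, one of the following holds.
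\begin{itemize}
\item[(i)] Both triangles are regular, $O$ is zero, and $z_\alpha=z_\beta=\theta\zeta_{O'}$ with $\theta\in\{0,\frac12,\frac23\}$.
\item[(ii)] $X$ is zero and $Y$ is not. The two triangles contribute $2x_p-z_\alpha-z_\beta$. Either $z_\beta=0$, or all four loops are positive and $z_\beta$ is half of $\zeta$ at the higher of $O,O'$.
\item[(iii)] $X$ and $Y$ are zero, and all four loops are free. Each triangle contributes $x_p$ or $3x_p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $h_i-h_{i+4}=(a_\alpha-a_\beta)/2$ for $i=1,2,3$. So the lowest corners of $X$ and $Y$ correspond, and $z_\alpha-z_\beta=(z_\alpha-z_\beta)/2$. Hence $z_\alpha=z_\beta$.

Suppose that these corners are $2$ and $6$. If $5$ is the lowest of $[2,5]$, then $\zeta_2=\zeta_5=0$ by Lemma \ref{lem:basic}, and the system is block triangular. The case where $3$ is the lowest of $[3,6]$ is symmetric. Otherwise
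\[
2\zeta_2+\zeta_6=z_\varepsilon+z_\varphi=\zeta_2+2\zeta_6,\qquad z_\varepsilon\in\{\zeta_2,\zeta_{O'}\},\quad z_\varphi\in\{\zeta_6,\zeta_{O'}\},
\]
which is positive and gives the stated values.

By symmetry, it remains to treat the lowest corners $1$ and $5$. Then $6$ is not used, and positivity follows from Lemma \ref{lem:basic} and the maximum principle. We have $z_\beta=\zeta_5$, hence $z_\beta=z_\varepsilon-z_\varphi$. Either $\varepsilon$ and $\varphi$ have the same lowest corner, or $z_\varepsilon=\zeta_2$ and so $\zeta_5=0$. In both cases $z_\beta=0$.

In (ii) and (iii), some triangle is not regular, so positivity follows from \eqref{eq:zeta} and Lemma \ref{lem:basic}.

(ii) Up to symmetry, the terminal corners are $1$, or $2$, or both. If only $1$ is terminal, then $a_\varphi>a_\varepsilon$ and $5$ is the lowest of $Y$. As above, $z_\beta=z_\varepsilon-z_\varphi=0$. If only $2$ is terminal, then $z_\beta=\zeta_6=(z_\varepsilon+z_\varphi-z_\alpha)/2$, and Lemma \ref{lem:basic}(1) applies with base corner $2$. If both are terminal, then $\varepsilon$ is free and $z_\beta=0$. Each case gives the stated contribution.

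(iii) If $[2,5]$ had no zero corner, then $1$ and $7$ would be terminal, giving both $a_\varphi>a_\varepsilon$ and $a_\varepsilon>a_\varphi$. The other sectors of $\varepsilon$ and $\varphi$ are symmetric. A triangle with zero corners in both $X$ and $Y$ has a negative shared side, so neither triangle is regular.
\end{proof}

\subsection{No loops at notched punctures}

\begin{prop}\label{prop:A}
If no puncture in $P$ carries a loop, then \eqref{eq:sys} is positive.
\end{prop}

\begin{proof}
By Proposition \ref{prop:block}, we need only consider the block of the region of genus one. Free loops have $z=0$, and we may assume that $P$ has at most one element $q$. At a puncture other than $q$, we choose the base corner outside the triangles at $q$ if possible.

Call an expression for $\zeta_k$ in terms of the $z$ \emph{mild} if its norm is less than $1$. We first consider the used corners outside regular basic triangles.

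(a) In a regular triangle with at most one loop, $\zeta_k$ is $0$ or $\pm z/2$. Suppose that loops interleave at $p$. Then a loop at another point has $z=0$, or $z=-z_\alpha/2$ for a loop $\alpha$ at $p$. After substitution, these corners at $p$ have non-negative coefficients.

(b) Consider a regular pinched triangle with the base corner on the planar side of its separating side $\ell$. Let $\alpha,\beta$ be its other sides. Only its middle corner $k$ can be used by other loops of the block. If so, $k$ is lower than both neighbours, and $z_\ell\in\{z_\alpha,z_\beta,\zeta_k\}$. Eliminating $z_\ell$ gives $\zeta_k=z_\beta/2$, $z_\alpha/2$ or $(z_\alpha+z_\beta)/3$.

(c) In any other regular pinched triangle, the separating side encloses the other hole and has $z=0$. There is at most one such triangle, the \emph{hole triangle}. Its other sides $\alpha,\alpha'$ have nested intervals, with $\alpha$ inside. The values at its corners are $(z_\alpha+z_{\alpha'})/2$ and $\pm(z_\alpha-z_{\alpha'})/2$. Eliminating $z_{\alpha'}$ gives $z_{\alpha'}\in\{z_\alpha,z_\alpha/3,0,-z_\alpha\}$. So each used corner has $\zeta=\theta z_\alpha$ with $|\theta|\le1$, and $\theta<0$ only if it is the lowest corner of the interval of $\alpha'$. The interval of $\alpha$ contains none of these corners.

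The eliminations in (b) and (c) have pivots $\frac12$, $1$ or $\frac32$.

(d) The remaining used corners have $\zeta=0$ or $\zeta=-x_q$. Let $J$ be the set of terminal corners at $q$, and let $z_i$ be the value of the side opposite to $i\in J$. Let $N$ be the number of negative arcs at $q$ plus the number of incidences between $J$ and positive arcs at $q$. Then $N\ge2$, since $q$ is not mixed. The equation of $q$ is
\[
(N-1)x_q+\sum_{i\in J}z_i-y=0,
\]
where $y=0$ unless $q$ is the base of a mixed edge. The value $-x_q$ occurs only if a positive arc lies between two corners of $J$, and then $N\ge|J|+1$.

Let $y=0$. Then $-x_q$ is mild, with non-negative coefficients, unless $N=|J|+1$ and all opposite sides are wrapped loops. In that case all corners at $q$ are terminal and all arcs at $q$ but one are negative. So the opposite loops, based at one point $p$, have their inner sides away from $q$, and all zero corners at $p$ lie in triangles at $q$. Hence $p$ is a puncture and these triangles form a face. Any two angles of a triangular or quadrilateral face are separated by one of its sides, so the face is a digon. In this \emph{exceptional case}, the norm is $1$.

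Now let $q$ be the base of a mixed edge $e$. Again the triangles at $q$ form a face containing all zero corners of the other puncture, and $N=2|J|-1$. Let $1,2\in J$ be adjacent to $e$. Unless the face is a digon, the intervals of their opposite sides cover all nonzero corners at that puncture. So $y$ is $z_i$ or $x_q+z_i$ with $i\in\{1,2\}$, or, for a digon, possibly $-x_q$. The coefficient of $x_q$ stays positive. The resulting expression for $-x_q$ has non-negative coefficients and norm at most $(|J|-1)/(2|J|-3)$. If it is used, it is mild unless the face is a digon; we again call that case exceptional.

If no loops interleave, the maximum principle now applies. Otherwise we distinguish three cases.

\emph{Case 1: two basic triangles share two sides.} This includes the exceptional cases. By Lemma \ref{lem:ann}, $\zeta_X$ and $\zeta_Y$ are multiples of $\zeta_O$ or $\zeta_{O'}$ by factors in $[0,\frac23]$. The other equations involve the six corners only through $\zeta_X$ and $\zeta_Y$. So the maximum principle applies.

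\emph{Case 2: there is at most one basic triangle.} If there is no critical corner, the maximum principle applies. Otherwise use the notation of Lemma \ref{lem:basic} and its proof. Set $\zeta_{k_1}=1$ and solve the other equations by the maximum principle. We must show that $\zeta_\mu-\theta\zeta_\nu<1$. Without a hole triangle, all coefficients are non-negative and $\zeta_\mu,\zeta_\nu\in[0,1)$, as required.

With a hole triangle, the other triangular face contains the boundary component of $p$ and no other hole. Each of its used corners has $\zeta=0$ or half the value of an adjacent side. Also, $\nu$ is not a corner of the hole triangle with a negative factor, since it would then be lower than $\mu$.

If the hole triangle is adjacent to $\alpha$, then $\zeta_\mu\in\{0,z_\gamma/2,z_\beta/2\}$, which gives $\zeta_\mu\in\{0,\zeta_\nu/2\}$. As $\zeta_\nu\in[-\frac12,1]$, we get $\zeta_\mu-\theta\zeta_\nu\le\frac12$. Otherwise $|z|\le\frac12$ for every loop but $\alpha$, and $|\zeta_\mu|\le\frac12$. If $z_\alpha\ne\zeta_{k_1}$, all these values vanish. If $z_\alpha=1$, the corners of that triangular face and $k_2$ have $\zeta\ge-\frac14$, and hence so does $\nu$. The inequality follows.

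\emph{Case 3: two basic triangles share exactly one side.} There are two digons, one of which contains the boundary component of $p$. Up to reversal, the order at $p$ away from the base angle is
\[
1,\ O,\ 2,\ 3,\ 4,\ 5,\ O',\ 6,\ 7.
\]
The basic triangles are $\{1,3,6\}$ and $\{2,5,7\}$. Here $4$ is the lowest corner of the second angle of the digon containing the base corner, and $O,O'$ are the angles of the other digon.

By (a) and (b), $\zeta_4$ is a non-negative combination of $\zeta_{[1,3]}$ and $\zeta_{[5,7]}$ of norm at most $\frac23$. Let $m$ be the lowest of $2,3,4,5$. By (a), (c) and (d), after eliminating the outer side of the other digon, $\zeta_O$ and $\zeta_{O'}$ are multiples of $\zeta_m$ by factors in $[-1,1]$. A negative factor occurs only at the lowest corner of $(1,6)$. In particular, it never occurs in the subtracted term of a critical corner.

Suppose that $4$ is not the lowest of $3,4,5$. We apply Lemma \ref{lem:basic}.
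\begin{itemize}
\item If $m=3$, then $2$ is not used, and $\zeta_3\in\{0,\zeta_O/2,\zeta_{O'}/2\}$. So $\zeta_3=0$.
\item If $m=5$, then $\zeta_5=0$, and $\zeta_2=0$ if $2$ is used.
\item If $m=2$, then $7$ is not used, and $\zeta_2=0$ unless $2$ is critical. If it is, then $3$ is lower than $4,5,O',6$. So $\zeta_3=0$, and $\zeta_6=0$ if $6$ is used. Thus the equation of $2$ is $\zeta_2=-\theta\zeta_{O'}$ with $\theta\ge0$, and $\zeta_2=0$.
\end{itemize}
All these pivots are positive. After these eliminations, all equations have norm at most $1$, and every cycle meets one of the mild corners $3,4,5$. So the maximum principle applies.

Suppose that $4$ is the lowest of $3,4,5$, and set $\zeta_4=1$. If $2$ is used, then $\zeta_2$ is $0$, $\frac12$, $1-\theta\zeta_{O'}$ or $1-\theta\zeta_6$. In the last case, $\zeta_6$ is $0$, $\frac12$, $1-\theta'\zeta_O$ or $1-\theta'\zeta_2$; the latter two occur only if $m=4$, and then $\theta,\theta'\le\frac12$. So these equations are positive, and they give $\zeta_2,\zeta_m\in[0,1]$. The other values are now determined successively. All subtracted terms in them are non-negative, so all used corners have $\zeta\le1$. Hence the right side of the equation of $4$ is at most $\frac23<1$.
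\end{proof}

\subsection{Loops at notched punctures}

\begin{prop}\label{prop:B}
If some $p\in P$ carries a loop, then \eqref{eq:sys} is positive.
\end{prop}

\begin{proof}
By Proposition \ref{prop:A} and induction on $|P|$, the system for $P\setminus\{p\}$ is positive. So it suffices to set $x_p=1$, solve the other equations, and show that $\kappa:=\dot n_p>1$.

In the cyclic sequence of ends and corners at $p$, a \emph{run} is a maximal string of negative ends and terminal corners. The two ends of a negative loop lie in different runs, because a triangle has at most one terminal corner.

Consider a terminal corner at $p$ with $\pi$ positive adjacent sides, in a triangle with at most one loop. Suppose that all other $x$ vanish, that $z\le1$ for loops at $p$, and that $z\ge-1$ for the other loops. Then $\dot v\ge\pi-1$. Counting $1$ for each negative end, we obtain
\begin{equation}\label{eq:run}
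\text{each run made of negative ends and such corners contributes at least $1$ to $\kappa$.}
\end{equation}
This remains true with a mixed edge $e$ based at $p$, provided that $y_e\le0$ or $y_e$ is one of the two adjacent values $\dot v$.

Suppose that there is only one run and all other $x$ vanish. Then no loop at $p$ is free, and no positive end at $p$ lies between two terminal corners. So all $z$ vanish. The run has $E\ge1$ terminal corners, since $p$ is not mixed, and it contributes $E+1$. A mixed edge requires $E\ge2$ and has $y_e\le1$. Hence $\kappa\ge2$ in this situation.

\emph{Case 1: no loops interleave.} Then $p$ carries exactly one loop $\alpha$, which is nonseparating. Indeed, a separating loop or two parallel loops would cut off the other hole, and the rest would contain interleaving loops.

Let $P=\{p\}$. By (a)--(c) above and the maximum principle, $|z|\le1$ on all sides of the triangles at $p$. If there is a second puncture $q$, it carries a loop $\beta$, and
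\[
z_\alpha\in\{1,0,-z_\beta/2\},\qquad z_\beta\in\{0,-z_\alpha/2,-1\}.
\]
So $z_\alpha\ge0\ge z_\beta$, and $y_e\le0$ if $w_e$ is realized only by heights. Thus \eqref{eq:run} applies, and $\kappa\ge2$.

Let $P=\{p,q\}$. The loops $\alpha,\beta$ cut $\cS$ into two annuli $R_1,R_2$, each consisting of two triangles. We prove positivity directly. Put $Q=x_p(\dot n_p-x_p)+x_q(\dot n_q-x_q)$. Lemma \ref{lem:Q} and its proof apply to each annulus. If both loops are free, then $Q=Q_{R_1}+Q_{R_2}$ is positive definite. So let $\alpha$ be wrapped with inner side $R_1$.
\begin{itemize}
\item If $\beta$ is wrapped with inner side $R_1$, the maximum principle gives $z_\alpha=z_\beta=0$, and $Q=Q_{R_2}$ is positive definite.
\item If $\beta$ is wrapped with inner side $R_2$, no arc is negative. A puncture with $E$ terminal corners has an equation of norm $E/(2E-1)$, and its $x$ occurs in another equation only if $E=2$. So the maximum principle applies.
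\item If $\beta$ is free, then $z_\alpha=-\theta x_q$ with $\theta\in\{0,\frac12,1\}$, and $R_1$ adds at least $(1+\theta)x_q^2$ to $Q$. In $R_2$, the term $z_\alpha$ adds $0$, $-\theta x_q^2$ or $\theta x_px_q$. In the first two cases $Q\ge Q_{R_2}+x_q^2/2$. In the last case $p$ has a terminal corner of type O0 or O1, so $Q_{R_2}\ge x_p^2/2$ and $Q\ge x_p^2/4+x_q^2/2$. Thus $Q$ is positive definite.
\end{itemize}

In the remaining cases, loops interleave at $p$. Let $R$ be the face containing the other hole.

\emph{Case 2: $p$ carries a separating loop $\gamma$.} Then $R$ is a digon, consisting of a pinched triangle $\alpha\beta\gamma$ and the planar side of $\gamma$. If $\gamma$ is wrapped with the genus on its inner side, we conclude by Propositions \ref{prop:block} and \ref{prop:A}. Otherwise there are two possibilities. Either $\gamma$ is free, and its planar side contributes more than $\frac12$ by Lemma \ref{lem:Q}; or $z_\gamma=0$, and that side contributes nothing. We follow the cases of Lemma \ref{lem:ann}.

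In case (iii), the pinched triangle contributes at least $0$, so $\kappa\ge2$.

In case (i), the pinched triangle is not regular. If $\gamma$ is wrapped, then all $z$ vanish and $\kappa=2$. If $\gamma$ is free, then $z_\alpha=z_\beta\le\frac23$, and the pinched triangle contributes at least $1$. So $\kappa>1$.

In case (ii), if $R$ has no zero angle, then $z_\alpha=z_\beta=0$ and $\kappa=2$. Otherwise $z_\alpha=1$ and $z_\beta\in\{0,\frac13,\frac12\}$, so the basic triangles contribute $1-z_\beta\ge\frac12$. If $\gamma$ is free, the pinched triangle contributes at least $0$, and we are done. If not, it contributes at least $1$ or exactly $1-z_\beta$. In the latter case its terminal corner is opposite to $\gamma$, and Lemma \ref{lem:ann}(ii) gives $z_\beta=0$. Again $\kappa>1$.

\emph{Case 3: $p$ carries no separating loop.} Each triangle of $R$ has at most one loop. Put $x=x_q$ if there is a second puncture $q\in P$, and $x=0$ otherwise. Put $s=1+x$.

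If $q\in P$, define $J$ and $N$ as in (d). Let $J'$ be the set of triangles in $R$ with three negative sides. Let $A$ and $B$ be the numbers of negative arcs from $p$ to $q$ with, respectively, no and two adjacent terminal corners at $p$. Put $D=A-B$. Then $N=2|J|+2|J'|-D$, and the equation of $q$ takes the equivalent forms
\begin{equation}\label{eq:q}
(N-1)s=\sum_{i\in J}(2-z_i)-1,\qquad(N-1)x=D-2|J'|-\sum_{i\in J}z_i.
\end{equation}
If there is no such $q$, put $A=D=0$.

\emph{Bounds.} A loop at a boundary point has $z\in\{0,-1,-z_i/2\}$, where $z_i$ belongs to a side of $R$. So a used nonzero corner of $R$ at $p$ has
\[
\zeta\in\{0,\ z_i/2,\ z_i/4,\ \tfrac12,\ -x\}.
\]
By Lemmas \ref{lem:basic} and \ref{lem:ann}, each side of $R$ has $z=1$, or $z=\theta\zeta$ for such a corner with $0\le\theta\le1$. The only exception occurs when $R$ is triangular and there is a critical corner. Apart from it, the maximum principle puts all these $z$ in the convex hull of $0$, $1$ and $-x$.

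In the exception, $R$ has exactly one zero angle and no loop is free. If the hole is a puncture, then all $z$ vanish. Indeed, $D=1$ would make $p$ mixed; for $D=0$ the equations are homogeneous; and for $D=-1$ the value $-x$ is not used. If the hole is a boundary component, the only possible nonzero input is $\frac12$, and only $z\le1$ will be needed. With $t=\zeta_{k_1}$, both $\zeta_\mu$ and $\zeta_\nu$ have the form $b+ct$ with $b,c\in[0,\frac12]$. Hence $t\le1$, and all $z\le1$.

If $-x$ is used, then $|J|\ge2$ and $N\ge|J|+1$. For $s\le0$, \eqref{eq:q} would give $(N-1-|J|)s\ge|J|-1>0$, which is impossible. So in this case $s>0$. In all cases, therefore, $z\le1$ on the sides of $R$, and $s\ge0$ if $J\neq\emptyset$.

Moreover, $x>0$ implies $D\ge1$. Otherwise some $z_i$ is negative, so $-x$ is used, and \eqref{eq:q} gives $(2|J|-1)x\le|J|x$ with $|J|\ge2$.

If $q$ is mixed, then $y_e$ is an adjacent $\dot v$, or $-z_i/2\le0$, or $-1$. So \eqref{eq:run} applies in $R$, with the additional term $Dx$ accounting for $x$.

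\emph{Suppose that some loop at $p$ is negative.} Then all loops at $p$ are free, except possibly $\beta$ in Lemma \ref{lem:ann}(ii), which has $z_\beta=0$. The terminal corners of basic triangles have $\dot v=\pi-1$, except possibly the corner $2$, which is then a run by itself with $\dot v=0$. Counting the two runs of the negative loop, we get
\[
\kappa\ge2+A+Dx.
\]
This is at least $2$ if $s\ge0$. If $s<0$, then $J=\emptyset$, $s=-1/(N-1)$ and $\kappa\ge2+As$. We have $A\le N-2$, and so $\kappa>1$, unless all triangles of $R$ lie in $J'$. In that case $R$ contributes $N(N-2)/(N-1)$. This exceeds $1$ for $N=3,4$, and for $N=2$ the basic triangles contribute at least $2$.

\emph{Suppose that no loop at $p$ is negative.} Let $\rho$ be the number of runs in $R$, and let $\kappa_0$ be the contribution of the basic triangles. Then
\[
\kappa\ge\kappa_0+\rho+Dx.
\]
If $\rho=0$, then either Lemma \ref{lem:ann}(iii) holds or the sides of $R$ have $z=0$, and $\kappa=2$. If $\rho=1$ and all basic triangles are regular, then $D\le0$, since $p$ is not mixed, and so $x\le0$. Either $Dx>0$ and $\kappa>1$, or $x=0$ and the case of a single run applies.

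In the remaining cases, we claim that
\begin{equation}\label{eq:k0}
\kappa_0\ge-x^+,\qquad\text{and}\qquad\kappa_0\ge1-M-x^+\ \text{ if }\rho=1.
\end{equation}
Here $M=\max(\frac12,-x)$ if $-x$ is used, and $M=\frac12$ otherwise, so $M<1$.

If all basic triangles are regular, then $\rho\ge2$ and $\kappa_0=0$. Otherwise, if $R$ is a digon, Lemma \ref{lem:ann} gives $\kappa_0\ge\frac12$. If $R$ is triangular, let $O_1,O_3$ be its angles next to the terminal corner of the basic triangle, and let $O_2$ be the third. The other two corners of that triangle are not lower than $O_2$. Hence
\[
\kappa_0=2-\zeta_{O_1\cup O_2}-\zeta_{O_2\cup O_3}+\zeta_{O_2}.
\]
This is at least $1$ unless $O_1$ and $O_3$ are both lower than $O_2$. In that case it is $2-\zeta_{O_1}-\zeta_{O_3}+\zeta_{O_2}$, and \eqref{eq:k0} follows.

Unless $x<0<D$, we have $Dx\ge x^+$, and \eqref{eq:k0} gives $\kappa>1$. Finally, let $x<0<D$. Then $|J|\ge2$, $\rho\ge D$, and
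\[
s\ge\frac{|J|-1}{2|J|-D-1}\ge\frac12,\qquad\kappa\ge\kappa_0+(\rho-D)+Ds.
\]
Equality $s=\frac12$ requires that $D=1$ and that all sides opposite to $J$ are free. So $\kappa>1$ if $\rho\ge2$. If $\rho=1$, then $\kappa_0\ge\frac12$, and $\kappa>1$ unless $s=\frac12$. In that case both sides of $R$ at its unique zero angle are free. So Lemma \ref{lem:ann}(iii) holds, or $R$ is triangular with zero angle $O_2$. Then $\kappa_0\ge1$, and again $\kappa>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Combine Propositions \ref{prop:crit}, \ref{prop:A} and \ref{prop:B}.
\end{proof}

\section{Cluster algebra theory}\label{sec:cluster}

We use the following description of $\cA(Q_T)$. Denominator vectors do not depend on the choice of coefficients.

\begin{thm}[{\cite[Theorems 7.11 and 8.6]{FST08}, \cite[Theorem 6.1]{FT18}}]\label{thm:FST}
Cluster variables and clusters of $\cA(Q_T)$ correspond bijectively to tagged arcs and tagged triangulations of $\cS$. If $\cS$ is closed with one puncture, only arcs tagged as in $T$ are taken. The initial cluster corresponds to $T$, and the variable of $\beta$ has denominator vector $((t|\beta))_{t\in T}$.
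\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:FST}, Conjecture \ref{conj} holds for $\cA(Q_T)$ whenever $T$ is faithful. So the last assertion follows from Theorem \ref{thm:sep}. In genus zero every loop is separating, so Theorems \ref{thm:sep} and \ref{thm:torus} show that (3) implies (1). An integral linear relation among the denominator vectors of a cluster gives two different monomials in that cluster with the same denominator vector, so (1) implies (2). Finally, (2) implies (3) by Theorem \ref{thm:fail}.
\end{proof}

\end{document}
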